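\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{restateone}{Theorem \ref{thm:1} (Restated)}
\newtheorem*{restatetwo}{Theorem \ref{thm:2} (Restated)}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eg}{\tilde{g}_4}
\newcommand{\sg}{\widetilde{sg}_4}
\newcommand{\sig}{\widetilde{sig}_4}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\bt}{\bar{\tau}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}

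\title{Nonlinear involutions of the $4$-ball and equivariant knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equivariant $4$-genus of a strongly invertible knot is a minimum taken over all smooth involutions of the $4$-ball that extend the symmetry. We show that the linear involution does not suffice: there is a knot that bounds an invariant surface of genus $6$, but only for involutions whose fixed disk is knotted. This answers a question of Sano. More generally, no finite list of involutions computes the equivariant $4$-genus of all strongly invertible knots.
\end{abstract}

\section{Introduction}

Let $\tau$ be the rotation of $S^3$ by $\pi$ about an unknotted circle $A$. A knot $K$ is \textit{strongly invertible} if $\tau$ carries it to itself and reverses its orientation. Its \textit{equivariant $4$-genus} $\eg(K)$ is the least genus of a surface in $B^4$ that is bounded by $K$ and preserved by some smooth involution extending $\tau$ \cite{BI22}. The involution is part of the choice. Since the Smith conjecture fails in dimension four \cite{Gif66,Gor74,Sum75}, there are many candidates besides the linear one, with knotted fixed disks.

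The lower bounds for $\eg$ in \cite{BI22,DMS23,MP23} apply to every involution. The bounds from Khovanov homology \cite{San25,BDMS25} are built from symmetric diagrams, and were established for the linear involution. For this reason Sano introduced the \textit{simple equivariant genus} $\sg(K)$, in which only the linear involution is allowed, and asked whether some knot has $\eg(K) < \sg(K)$ \cite[Section 1]{San25}. Borodzik, Dai, Mallick and Stoffregen also record that they know of no such example \cite[Section 2.1]{BDMS25}. In this paper we construct one.

\begin{theorem}\label{thm:1}
There is a strongly invertible knot $K$ with
\[
    g_4(K) = \eg(K) = 6 < \sg(K).
\]
Moreover, if a smooth involution of $B^4$ extends $\tau$ and preserves a genus $6$ surface bounded by $K$, then the complement of its fixed disk has non-cyclic fundamental group.
\end{theorem}

Thus $K$ has a symmetric surface of minimal genus, and the symmetry of any such surface is a counterexample to the Smith conjecture. The linear involution is not special in this respect.

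\begin{definition}
An \textit{extension} is a smooth involution $\bt$ of $B^4$ that restricts to $\tau$ on $S^3$. We write $\eg(K; \bt)$ for the least genus of a connected orientable $\bt$-invariant surface bounded by $K$, and $\tau_0$ for the linear extension. Hence
\[
    \sg(K) = \eg(K; \tau_0), \qquad \eg(K) = \min_{\bt}\, \eg(K; \bt).
\]
\end{definition}

\begin{theorem}\label{thm:2}
For any finite set of extensions, there is a strongly invertible knot $K$ such that
\[
    g_4(K) = \eg(K) < \eg(K; \bt)
\]
for every $\bt$ in the set.
\end{theorem}

In particular, the functions $K \mapsto \eg(K; \bt)$ distinguish infinitely many extensions.

The proofs use cyclic covers branched along the axis. Fix distinct primes $p_1, p_2$ and put $w = p_1p_2$. We construct an extension $\tau_w$, a knot $K$ and an integer $g$. After it is pushed off $A$, the knot lifts to a $d$-component link $\tK_d$ in the $d$-fold branched cover, which is again $S^3$. We prove the following three properties.

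\begin{itemize}
    \item[(a)] $K$ bounds a $\tau_w$-invariant surface of genus $g$ (Proposition \ref{prop:upper}).
    \item[(b)] Two components of $\tK_w$ have non-zero linking number (Proposition \ref{prop:linking}).
    \item[(c)] For $p = 1, p_1, p_2$, a connected surface in $B^4$ that is bounded by $\tK_p$ and preserved by the deck group has genus at least $pg$ (Proposition \ref{prop:bound}).
\end{itemize}

Suppose that $K$ bounds a $\tau_0$-invariant surface of genus $g$, and push this surface off the fixed disk. If its preimage in the $p_i$-fold cover were connected, it would have genus $p_ig - p_i + 1$, contrary to (c). So every loop on the surface winds around the fixed disk a multiple of $w$ times. The surface then lifts to $w$ disjoint copies in the $w$-fold cover of $B^4$, which is a ball, and this contradicts (b). The extension $\tau_w$ escapes the last step because its $w$-fold cover is not a rational homology ball. This is possible only because $w$ is not a prime power.

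Several ingredients come from earlier work. The involution $\tau_w$ is a handle construction of the kind used by Sumners \cite{Sum75}. The knot contains a tangle together with its mirror image, as in the symmetric unions of \cite{KT57} and the paired infections of Cochran and Davis \cite{CD15}. Linking numbers in cyclic covers are the source of the $\eta$-polynomials of \cite{KY79,Sak86}, and covering links are used systematically in \cite{CK08}. The proof of (c) follows the method of Casson and Gordon \cite{CG78,CG86}, which was developed into a genus bound by Gilmer \cite{Gil82} and, for links, by Florens and Gilmer \cite{FG03}. Our contribution is a construction for which such a bound is sharp enough to force a surface to be disconnected, at two primes simultaneously.

Sano also considers the \textit{simple isotopy-equivariant genus} $\sig(K)$, which is the quantity bounded by his invariants $(\underline{s}, \overline{s})$. A short argument (Proposition \ref{prop:isotopy}) places the four genera in a chain
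\[
    g_4(K) \leq \sig(K) \leq \eg(K) \leq \sg(K).
\]
Hence the bounds of \cite[Corollary 1.10]{San25} hold for every extension, and cannot detect the gap in Theorem \ref{thm:1}.

Two questions remain open. Our argument gives a gap of at least one, and we do not know whether $\sg - \eg$ is unbounded. Our surfaces have positive genus, so they do not decide Sano's other question, whether simple and ordinary equivariant concordance agree.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec:2} constructs the involution and the knot. Section \ref{sec:3} computes the linking numbers and the colorings of the covering links, and Section \ref{sec:4} bounds their genus. The theorems are proved in Section \ref{sec:5}. Section \ref{sec:6} treats isotopy-equivariant surfaces. Appendix \ref{appendix} gives the combinatorial data for the example of genus $6$.

\section{The construction}\label{sec:2}

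All manifolds and maps are smooth, and corners are rounded without comment. Surfaces in $4$-manifolds are compact, oriented and properly embedded.

Fix distinct primes $p_1, p_2$ and put $w = p_1p_2$. Let $\Phi(u)$ be the $w$-th cyclotomic polynomial, and put
\[
    \Psi(u) = (1 - u^w)/\Phi(u).
\]
Since $\Phi(1) = 1$ and $\Phi(u) \equiv 1 - u \pmod{u^2}$, we may fix an expression
\[
    \Phi(u) = \sum_{i=1}^{l} (-1)^{i-1} u^{a_i}, \qquad l \text{ odd}, \quad a_1 = 0, \quad a_2 = 1.
\]

\subsection{The involution}

The quotient $\bar{S} = S^3/\tau$ is a $3$-sphere, and the image $\bar{A}$ of $A$ is an unknot. Choose disjoint balls $B_+, B_- \subset \bar{S} \setminus \bar{A}$. Attach an oriented $1$-handle $h = B^3 \times [-1,1]$ to $\bar{S} \times [0,1]$ by gluing $B^3 \times \{\pm 1\}$ to $B_\pm \times \{1\}$.

In the new upper boundary, the complement of $\bar{A}$ has a free fundamental group. It is generated by a meridian $t$ of $\bar{A}$ and a loop $x$ that runs once over $h$, from $B_+$ to $B_-$. Take a framed circle $r$ in this complement that spells the word
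\[
    \prod_{i=1}^{l} t^{2a_i}\, x^{(-1)^{i-1}}\, t^{-2a_i}
\]
and runs over $h$ in exactly $l$ straight arcs, which we call its \textit{passes}. The $i$-th pass goes from $B_+$ to $B_-$ when $i$ is odd, and from $B_-$ to $B_+$ when $i$ is even. Attach a $2$-handle along $r$, and call the resulting cobordism $C$. The framing of $r$ will be fixed in Proposition \ref{prop:linking}.

The assignment $t \mapsto 1$, $x \mapsto 0$ kills $r$. It therefore defines an $n$-fold cyclic cover $C_n \to C$ branched along $\bar{A} \times [0,1]$. We index the lifts $h^k, B_\pm^k, r^k$ by $k \in \ZZ/n$ so that:
\begin{itemize}
    \item the deck transformation given by $t$ raises $k$ by one;
    \item the feet of $h^k$ are $B_+^k$ and $B_-^k$;
    \item the $i$-th pass of $r^k$ runs over $h^{k + 2a_i}$.
\end{itemize}

The lower boundary of $C_2$ is $(S^3, \tau)$, so $Z_0 = B^4 \cup C_2$ has an involution that equals $\tau_0$ on $B^4$. The involution extends over the double of $Z_0$. Removing the interior of one copy of $B^4$ from the double leaves a manifold $Z = C_2 \cup (-Z_0)$ with an involution, whose boundary is $(S^3, \tau)$.

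\begin{proposition}
There is a diffeomorphism $Z \cong B^4$ that is the identity on $S^3$.
\end{proposition}

\begin{proof}
The manifold $Z_0$ consists of a $0$-handle, the $1$-handles $h^0, h^1$, and $2$-handles along $r^0, r^1$. The circle $r^k$ runs only over $h^k$, and does so algebraically once. In $Z_0 \times [0,1]$ the attaching circles lie in a $4$-manifold, where homotopic links are isotopic. Hence the handles cancel, $Z_0 \times [0,1] \cong B^5$, and the double of $Z_0$ is $S^4$. By the disk theorem, the removed ball is standardly embedded in it.
\end{proof}

We thus obtain an extension $\tau_w$, and an equivariant inclusion $C_2 \subset (B^4, \tau_w)$.

\subsection{Wirings}

We next build surfaces in $C$ that miss $\bar{A} \times [0,1]$. Choose $c \geq \max(p_1,p_2)$ disjoint segments in the interior of the cocore of the $2$-handle, and put $m = cl$. The ends of the segments determine $2c$ parallel copies of the core, called \textit{sheets}, which come in $c$ \textit{pairs}.

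The boundary of a sheet $D$ is parallel to $r$. Its $i$-th pass is $\{D_i\} \times [-1,1]$ for a point $D_i \in \del B^3$, which we call an \textit{endpoint}. The segments join the $2m$ endpoints by $m$ disjoint arcs in $\del B^3$, called \textit{ports}. Outside the $1$-handle, the segments sweep out $m$ disjoint \textit{strips} in $\bar{S}$. We write $R_{j,i}$ for the strip of the $j$-th pair that leads from the $(i-1)$-th pass to the $i$-th, where $i$ is read modulo $l$. Each port appears once on $\del B_+$ and once on $\del B_-$ as the end of a strip.

Suppose that we are given the following data.

\begin{itemize}
    \item[(W1)] A \textit{level} $b_D \in \ZZ/w$ and a \textit{sign} $\delta_D = \pm 1$ for each sheet $D$. The two sheets of a pair have the same level, and
    \[
        \sum_D \delta_D\, u^{b_D} = 2\Psi(u) \quad \text{in } \ZZ[u]/(u^w - 1).
    \]
    We give the endpoint $D_i$ the \textit{class} $a_i + b_D \in \ZZ/w$ and the \textit{sign} $(-1)^{i-1}\delta_D$.
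    \item[(W2)] A perfect matching of the endpoints, in which matched endpoints have equal classes and opposite signs.
\end{itemize}

Let $\cT \subset B^3$ be any tangle of $m$ arcs that realizes the matching. The copies of $\cT$ in $B_+$ and $B_-$ are mirror images of each other. Together with the long edges of the strips, they form a link $L(\cT) \subset \bar{S}$. This link bounds the surface
\begin{equation}\label{eq:surface}
    \big(L(\cT) \times [0,1]\big) \ \cup\ \big(\cT \times [-1,1]\big) \ \cup\ (\text{the } 2c \text{ sheets}) \ \subset\ C,
\end{equation}
where $\cT \times [-1,1]$ lies in $h$. Apart from a collar, the surface consists of $2c$ disks joined by $m$ rectangles, so its Euler characteristic is $2c - m$. Orient each sheet $D$ so that its boundary is parallel to $\delta_D r$. Since matched endpoints have opposite signs, these orientations extend over the surface. This also orients $\cT$ and $L(\cT)$.

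By a \textit{band across a strip} we mean a short rectangle of the strip, running from one long edge to the other, that has been given an odd number of half twists. If the two sheets of the corresponding pair have equal signs, such a band is coherent with the orientation of $L(\cT)$. The last piece of data is the following.

\begin{itemize}
    \item[(W3)] A set of $v \geq 0$ strips, each belonging to a pair with equal signs, such that surgery along bands across them turns $L(\cT)$ into a knot.
\end{itemize}

This condition depends on $\cT$ only through the matching.

\begin{definition}
A \textit{wiring} is a choice of (W1), (W2) and (W3). Its \textit{genus} is
\[
    g = m + v - 2c + 1.
\]
\end{definition}

\begin{lemma}\label{lem:wiring}
A wiring exists for every $w = p_1p_2$.
\end{lemma}

\begin{proof}
We use only pairs whose two sheets have equal signs. Take one pair for each signed monomial of $\Psi$, counted with multiplicity, and add one positive and one negative pair at every level. Then (W1) holds, and every port has a class and a sign. Since $\Phi\Psi = 1 - u^w$, each class contains as many positive ports as negative ones. Arrange the ports of each class in a cycle with alternating signs, and match the second endpoint of each port with the first endpoint of the next.

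All ports of class $b$ on $\del B_\pm$ are now connected to one another by arcs of the tangle. Denote this connected set by $[b]_\pm$. If the $j$-th pair has level $b$, then $R_{j,2}$ joins $[b]_-$ to $[b+1]_-$, and $R_{j,1}$ joins $[b + a_l]_-$ to $[b]_+$. Every level occurs, so the union of $L(\cT)$ and the strips is connected. Form the graph whose vertices are the components of $L(\cT)$ and whose edges are the strips. A spanning tree of this graph gives (W3).
\end{proof}

Given a wiring and a tangle, let $L \subset \bar{S}$ be the knot of (W3). Attaching the bands to \eqref{eq:surface} and pushing them into $C$ gives a surface $S$ with
\[
    \del S = L, \qquad \chi(S) = 2c - m - v.
\]
Every component of $S$ has boundary, so $S$ is connected.

\begin{lemma}\label{lem:lifts}
If $n$ divides $2w$, the preimage of $S$ in $C_n$ consists of $n$ disjoint copies $S^k$, $k \in \ZZ/n$. The lift of a sheet $D$ along $r^k$ belongs to $S^{k - 2b_D}$.
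\end{lemma}

\begin{proof}
Label this lift of $D$ by $k - 2b_D$. For an arc of $\cT$ whose endpoints have class $b$, label the lift of the corresponding rectangle to $h^k$ by $k - 2b$. The labels are defined modulo $n$ because $n \mid 2w$. The $i$-th pass of $r^k$ runs over $h^{k+2a_i}$ and $D_i$ has class $a_i + b_D$, so adjacent pieces have equal labels. A band joins two sheets of the same level. Hence the label is locally constant, and the deck transformation raises it by one.
\end{proof}

We put $L^k = \del S^k$.

\subsection{The knot}\label{subsec:knot}

Fix a wiring, put $N = 8w^2m$, and choose a prime $q > N$. We specify the tangle and the bands in two stages.

\medskip
\noindent\textit{First stage.}
Let $\cT_0$ be the tangle obtained by pushing the ports into $B^3$. For each $b \in \ZZ/w$ choose a ball in $B^3$ that is a regular neighborhood of a disk in $\del B^3$ and contains exactly the arcs of class $b$. We take these \textit{class balls} to be disjoint.

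In each class ball, insert between $\del B^3$ and the arcs a braid that is a product of $q$-th powers of the standard generators. Since $q$ is odd, such braids realize all permutations. So we may arrange that the resulting tangle $\cT^\circ$ realizes the matching. We also give each band exactly $q$ half twists. Objects made from $\cT^\circ$ and these bands are marked with $\circ$.

The tangle $\cT^\circ$ is trivial up to a diffeomorphism of $B^3$. Hence its double branched cover $H$ is a handlebody of genus $m-1$, and $\pi_1(\del B^3 \setminus \cT^\circ)$ surjects onto $\pi_1(B^3 \setminus \cT^\circ)$.

\medskip
\noindent\textit{Second stage.}
Identify $H_1(H)$ with $\ZZ^{m-1}$, and put
\[
    \xi_\nu = (1, \nu, \ldots, \nu^{m-2}), \qquad 1 \leq \nu \leq N.
\]
Since $q > N$, the Vandermonde determinant shows that any $m - 1$ of these classes generate a subgroup of finite index prime to $q$.

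\begin{lemma}
There are disjoint circles $\eta_1, \ldots, \eta_N$ in $B^3 \setminus \cT^\circ$ that form an unlink in $B^3$, such that $\eta_\nu$ has total linking number zero with $\cT^\circ$ and its two lifts to $H$ represent $\xi_\nu$ and $-\xi_\nu$.
\end{lemma}

\begin{proof}
Project a loop that represents $\xi_\nu$ and misses the branch set. Its linking number with $\cT^\circ$ is even. Multiplying by an even power of a meridian makes this number zero, and does not change the class of the lift. The other lift represents $-\xi_\nu$, because the covering involution acts on $H_1(H)$ as $-1$. Finally, crossing changes among the loops turn them into an unlink. These changes can be made by homotopies that miss $\cT^\circ$.
\end{proof}

Let $\eta_{N+1}, \ldots, \eta_{N+v}$ be small circles around the $v$ bands, placed beside their twisted parts. They have linking number zero with $L^\circ$. Take torus knots
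\[
    J_\nu = T_{2, n_\nu}, \qquad 1 \leq \nu \leq N + v,
\]
where the odd integers $n_\nu$ will be fixed in \eqref{eq:growth}.

To \textit{tie} $J_\nu$ along $\eta_\nu$ is to replace a tubular neighborhood of $\eta_\nu$ by the exterior of $J_\nu$, with meridians and longitudes interchanged. This does not change the ball containing $\eta_\nu$. It ties the strands passing through $\eta_\nu$ into the zero-framed knot $J_\nu$. Tying along $\eta_1, \ldots, \eta_N$ turns $\cT^\circ$ into a tangle $\cT$ with the same matching, and tying along the remaining circles knots the bands. From now on, $L$ and $S$ are made from $\cT$ and the knotted bands. For $\nu \leq N$, note that the two knots tied in $B_+$ and $B_-$ are mirror images of each other.

\medskip
Finally, choose a thin rectangle in $\bar{S}$ that runs from a long edge of $R_{1,1}$ to a short segment of $\bar{A}$, and otherwise misses everything constructed so far. Its preimage in $S^3$ is a $\tau$-invariant rectangle joining $L^0$ to $L^1$, which we call the \textit{bridge}. Let $K$ be the band sum of $L^0$ and $L^1$ along the bridge. In orienting $K$, we reverse the lifted orientation of $L^1$.

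\begin{proposition}\label{prop:upper}
The knot $K$ is strongly invertible, and $\eg(K; \tau_w) \leq g$.
\end{proposition}

\begin{proof}
The involution exchanges $S^0, S^1 \subset C_2$, and reflects the bridge in a segment of $A$. Push the bridge equivariantly into $B^4$. The union of the three pieces is a connected invariant surface bounded by $K$, with Euler characteristic $2(2c - m - v) - 1 = 1 - 2g$.
\end{proof}

\section{Covering links}\label{sec:3}

\subsection{Pushing off the axis}

Push the bridge off $A$ to one side, and let $K' \subset S^3 \setminus A$ be the resulting knot. For $d \mid w$, let $\tK_d$ be the preimage of $K'$ in the $d$-fold cyclic cover of $S^3$ branched along $A$. This cover is the lower boundary of $C_{2d}$, and its deck transformation raises the index $k$ by two.

The lifts of the bridge join $L^k$ to $L^{k+1}$, either for all even $k$ or for all odd $k$, according to the side. We choose the side that gives even $k$. The components of $\tK_d$ are then the band sums $K_i$ of $L^{2i}$ and $L^{2i+1}$, for $i \in \ZZ/d$.

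By Smith theory, the fixed set $F$ of an extension is an $\FF_2$-acyclic submanifold. Its boundary is $A$, so it is a disk.

\begin{lemma}\label{lem:push}
Let $\bt$ be an extension with fixed disk $F$, and let $\Sigma$ be a connected $\bt$-invariant surface bounded by $K$. Then $K'$ bounds a surface in $B^4 \setminus F$ that is diffeomorphic to $\Sigma$.
\end{lemma}

\begin{proof}
Since $\bt$ reverses the orientation of $\Sigma$, the set $\Gamma = \Sigma \cap F$ consists of one arc and some circles. Identify a neighborhood of $F$ with $F \times \CC$, so that $\bt$ acts on $\CC$ as $-1$. As $\Sigma$ is orientable, a neighborhood of $\Gamma$ in $\Sigma$ is a product $\Gamma \times (-1,1)$. If this neighborhood is small, the $\CC$-coordinate of a point $(z, s)$ has the form $s\, e(z,s)$, where $e$ is nowhere zero. Replace this coordinate by
\[
    \big(s + \sqrt{-1}\,\varepsilon(s)\big)\, e(z,s),
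\]
where $\varepsilon$ is a $C^1$-small real bump function with $\varepsilon(0) \neq 0$. The new surface misses $F$.

The boundary orientation of $\Sigma$ agrees with $\del/\del s$ at one end of the arc, and disagrees with it at the other. So at both ends, $\del/\del s$ points into the same component of $K \setminus A$, that is, toward the same half of the bridge. Both edges of the bridge are therefore pushed to the same side. For one of the two signs of $\varepsilon(0)$, the new boundary is isotopic to $K'$ in $S^3 \setminus A$.
\end{proof}

\subsection{Linking numbers}

\begin{proposition}\label{prop:linking}
The framing of $r$ can be chosen so that two components of $\tK_w$ have non-zero linking number, for every choice of the knots $J_\nu$.
\end{proposition}

\begin{proof}
Tying does not change linking numbers, so we may ignore the $J_\nu$. Write $\Psi = \sum_{b \in \ZZ/w} \Psi_b u^b$. Changing the framing by one inserts a full twist into the $2c$ parallel strands along each $r^k$, $k \in \ZZ/2w$. Let $k = 2i$ or $2i+1$. By (W1) and Lemma \ref{lem:lifts}, the component $K_{i-b}$ passes through the twist along $r^k$ algebraically $(-1)^k 2\Psi_b$ times. Hence, for $e \neq 0$, the number $\lk(K_0, K_e)$ changes by
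\[
    \pm 8 \sum_{b} \Psi_b \Psi_{b-e}.
\]
This sum is the coefficient of $u^e$ in $\Psi(u)\Psi(u^{-1}) \in \ZZ[u]/(u^w-1)$. That element vanishes at $u = 1$ and does not vanish at a primitive $w$-th root of unity, so it is not a constant. Thus some linking number changes, and one of any two consecutive framings has the required property.
\end{proof}

We fix such a framing.

\subsection{Colorings}

In this subsection, fix $p \in \{1, p_1, p_2\}$. The index $k$ runs over $\ZZ/2p$. For a finitely generated abelian group $G$, put
\[
    \rk_q G = \dim \Hom(G, \FF_q) = \rank G + \rk_q \Tor G.
\]
Let $Y$ and $Y^\circ$ be the double branched covers of $\tK_p$ and $\tK_p^\circ$. The manifold $Y$ is obtained from $Y^\circ$ by replacing solid tori with knot exteriors. This gives an identification $H_1(Y) = H_1(Y^\circ)$, which is compatible with lifts of the deck transformation.

We recall two standard facts on Fox colorings (see \cite{Prz98}). Let $\Lambda = \ZZ$ or $\FF_q$. A \textit{$\Lambda$-coloring} of a link or a tangle is a homomorphism from the fundamental group of its complement to the group of maps $z \mapsto \pm z + a$ of $\Lambda$. It is required to send each meridian to a reflection $z \mapsto a - z$, and $a$ is called the color of that meridian.

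\begin{itemize}
    \item[(C1)] Restriction to the index two subgroup identifies the colorings, modulo the constant ones, with the homomorphisms from $H_1$ of the double branched cover to $\Lambda$.
    \item[(C2)] If $q$ half twists are inserted into two parallel strands in a ball, the $\FF_q$-colorings before and after correspond bijectively, and corresponding colorings agree outside the ball.
\end{itemize}

Replace $\cT^\circ$ by $\cT_0$ and untwist the bands. This is a sequence of moves as in (C2), and it turns $\tK_p^\circ$ into an unlink $U$. Indeed, the arcs of $\cT_0$ close each of the $2pm$ lifted strips into a disk. Each of the $2pv$ untwisted bands cuts a disk in two, and each of the $p$ bridges joins two disks. So $U$ bounds
\begin{equation}\label{eq:disks}
    2p(m+v) - p
\end{equation}
disjoint disks. An $\FF_q$-coloring of $\tK_p^\circ$ is thus an arbitrary assignment of colors to these disks. A loop that avoids the balls of the moves is sent to the product of the reflections of the disks it crosses.

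Let $\Omega$ be the complement of the disks, the balls $B_\pm^k$, and small balls around the twists of the bands. It is connected, and the cover $Y^\circ \to S^3$ is trivial over it. We place the base point in $\Omega$ and choose one of the two lifts of $\Omega$. Let $\theta$ be the lift of the deck transformation that preserves this choice. Fix also a point of $\del B^3$ off the ports, and a lift of it to $H$. These choices determine lifts $H \to Y^\circ$ of the identifications $B^3 = B_\pm^k$, and hence maps
\[
    \iota_\pm^k \colon H_1(H) \to H_1(Y), \qquad \theta\, \iota_\pm^k = \iota_\pm^{k+2}.
\]

\begin{definition}
An \textit{admissible operator} on the space of functions $\ZZ/2p \to \FF_q$ is one of the form
\[
    (\Pi f)(k) = \epsilon_k\, f(\pi(k)),
\]
where $\pi$ is a permutation with $\pi(k+2) = \pi(k) + 2$, and $\epsilon_k = \epsilon_{k+2} = \pm 1$. There are $8p^2$ admissible operators. Let $Q_\Pi$ be the quotient of $H_1(Y)$ by the classes of all lifts of $\eta_{N+1}, \ldots, \eta_{N+v}$ and by the elements
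\[
    \iota_-^k \xi - \epsilon_k\, \iota_+^{\pi(k)} \xi, \qquad k \in \ZZ/2p, \quad \xi \in H_1(H).
\]
\end{definition}

\begin{proposition}\label{prop:colorings}
We have $\rk_q H_1(Y) = 2p(m+v) - p - 1$. For every admissible $\Pi$,
\[
    \rk_q \Tor Q_\Pi \leq 2p(c-1).
\]
\end{proposition}

\begin{proof}
The first statement follows from (C1) and \eqref{eq:disks}.

Consider an $\FF_q$-coloring whose homomorphism factors through $Q_\Pi$. A circle around a band crosses each of the two adjacent disks once, so these disks have equal colors. Hence the lift of $R_{j,i}$ along $r^k$ has a single color $f_{j,i}(k)$. Because of the bridges,
\begin{equation}\label{eq:bridge}
    f_{1,1}(k) = f_{1,1}(k+1) \quad \text{for even } k.
\end{equation}

The coloring restricts to a coloring of $\cT^\circ$ in each $B_\pm^k$. By (C1), the other relations of $Q_\Pi$ give a function $y\colon \ZZ/2p \to \FF_q$ with the following property: the color of any port on $\del B_-^k$ equals $\epsilon_k$ times the color of the same port on $\del B_+^{\pi(k)}$, plus $y(k)$.

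Let $u$ act on functions by $(uf)(k) = f(k-2)$. Then $u^p = 1$, and $u$ commutes with $\Pi$. As functions of the index of the $1$-handle, the colors of the $j$-th pair at the start and at the end of the $i$-th pass are $u^{a_i}f_{j,i}$ and $u^{a_i}f_{j,i+1}$. Therefore
\begin{align*}
    f_{j,i+1} &= \Pi f_{j,i} + u^{-a_i} y \qquad (i \text{ odd}), \\
    f_{j,i} &= \Pi f_{j,i+1} + u^{-a_i} y \qquad (i \text{ even}).
\end{align*}
Take the alternating sum over $1 \leq i \leq l$, and use $f_{j,l+1} = f_{j,1}$. We obtain
\begin{equation}\label{eq:closing}
    (1 - \Pi) f_{j,1} = \Phi(u^{-1})\, y \qquad (1 \leq j \leq c).
\end{equation}

The polynomial $u^w - 1$ is separable over $\FF_q$ and divisible by $(u^p - 1)\Phi(u)$. Hence the operator $\Phi(u^{-1})$ is invertible. By \eqref{eq:closing}, the function $f_{1,1}$ determines $y$, and $f_{j,1} - f_{1,1} \in \ker(1 - \Pi)$ for all $j$. The functions $f_{j,1}$ and $y$ determine the coloring. By \eqref{eq:bridge}, $f_{1,1}$ lies in a space of dimension $p$. Dividing by the constant colorings gives
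\begin{equation}\label{eq:count}
    \rk_q Q_\Pi \leq p - 1 + (c-1) \dim \ker(1 - \Pi).
\end{equation}
If $\Pi \neq 1$, the right side is at most $p - 1 + (c-1)(2p-1)$. This is at most $2p(c-1)$, since $c \geq p$.

If $\Pi = 1$, it suffices by \eqref{eq:count} to prove that $\rank Q_\Pi \geq p-1$. Choose integers $z_i$ for $i \in \ZZ/p$, and give the color $z_i$ to every lifted strip whose edges lie on $K_i$. This is a $\ZZ$-coloring of $U$. By the proof of Lemma \ref{lem:lifts}, the disks that meet a given lift of a class ball all have the same color. So do the two disks adjacent to a band. On the boundary of each such region the coloring has image of order two, and hence it extends over any tangle in the region. We obtain a $\ZZ$-coloring of $\tK_p^\circ$. It kills the circles around the bands, and its restrictions to $B_+^k$ and $B_-^k$ agree. Modulo constants, these colorings give $p-1$ independent homomorphisms $Q_\Pi \to \ZZ$.
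\end{proof}

\section{The genus of the covering links}\label{sec:4}

This section proves property (c) of the introduction, in the following form.

\begin{proposition}\label{prop:bound}
The integers $n_\nu$ can be chosen so that the following holds for each $p \in \{1, p_1, p_2\}$. Let $X$ be a compact oriented $4$-manifold with boundary $S^3$ that is a homology ball over both $\FF_2$ and $\FF_q$. Let $\Sigma \subset X$ be a connected surface bounded by $\tK_p$. Suppose that
\begin{itemize}
    \item[(i)] some $\phi \in H^1(X \setminus \Sigma; \ZZ)$ takes the value $1$ on a meridian of $\Sigma$;
    \item[(ii)] the deck transformation of $(S^3, \tK_p)$ extends to a diffeomorphism of $(X, \Sigma)$.
\end{itemize}
Then $\Sigma$ has genus at least $pg$.
\end{proposition}

\subsection{Two algebraic lemmas}

The first lemma is a form of the count in \cite{Gil82,FG03}. We need it for the torsion subgroup alone.

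\begin{lemma}\label{lem:homology}
Let $W$ be a compact connected oriented $4$-manifold with connected boundary $Y$ and with $H_1(W)$ finite. Let $T'$ be the image of $T = \Tor H_1(Y)$ in $H_1(W)$. Then
\[
    \rk_q H_1(Y) \leq b_2(W) + 2 \rk_q T'.
\]
\end{lemma}

\begin{proof}
The map $\del\colon H_2(W,Y) \to H_1(Y)$ is rationally surjective, so $G = \del^{-1}(T)$ has rank $b_2(W) - b_1(Y)$. Consider the filtration
\[
    0 \subset \del(\Tor G) \subset \del G \subset T.
\]
The last quotient is $T'$, and the middle quotient is generated by $b_2(W) - b_1(Y)$ elements. We have $\Tor G = \Tor H_2(W,Y)$. By duality and the universal coefficient theorem, the map $\Tor G \to T$ is the Pontryagin dual of $T \to H_1(W)$. So $\del(\Tor G)$ is isomorphic to $T'$. Hence $\rk_q T \leq b_2(W) - b_1(Y) + 2\rk_q T'$.
\end{proof}

In the next lemma, arguments of complex numbers are taken in $(-\pi, \pi]$.

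\begin{lemma}\label{lem:fourier}
Let $I$ be a finite abelian group. Let $\Delta\colon I \to \ZZ$ be a non-zero function with $\Delta(-z) = \Delta(z)$ and $\sum_z \Delta(z) = 0$. Then some character $\chi\colon I \to U(1)$ satisfies
\[
    \Big| \sum_{z \in I} \Delta(z)\, |\arg \chi(z)| \Big| > \frac{\pi}{4}.
\]
\end{lemma}

\begin{proof}
Put $\hat{\Delta}(\chi) = \sum_z \Delta(z)\chi(z)$, and choose $\chi$ so that $|\hat{\Delta}(\chi)|$ is maximal. By Parseval's identity, this maximum is at least $1$. The Fourier series of $|\vartheta|$ on $[-\pi,\pi]$ gives
\[
    \sum_z \Delta(z)\, |\arg \chi(z)| = -\frac{4}{\pi} \sum_{j = 1, 3, 5, \ldots} \frac{\hat{\Delta}(\chi^j)}{j^2}.
\]
Since $3^{-2} + 5^{-2} + \cdots = \pi^2/8 - 1$, the absolute value is at least $\frac{4}{\pi}(2 - \pi^2/8) > \pi/4$.
\end{proof}

\subsection{Signature defects}

For a closed oriented $3$-manifold $M$ and a character $\alpha\colon H_1(M) \to U(1)$, let $\rho(M,\alpha)$ be the Atiyah--Patodi--Singer invariant. It changes sign with the orientation, and is unchanged when $\alpha$ is conjugated. We use the following known facts, where $\sigma_J$ denotes the Levine--Tristram signature and $\sigma_J(1) = 0$.

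\begin{itemize}
    \item[(S1)] If $M = \del V$ and $\alpha$ extends over $V$, then $\rho(M,\alpha)$ is the difference between the ordinary and the $\alpha$-twisted signatures of $V$ \cite[Theorem 2.4]{APS75}.
    \item[(S2)] Let $M_J$ be the $0$-surgery on a knot $J$, and let $\alpha$ send the meridian to a root of unity $\zeta$. Then $\rho(M_J, \alpha) = \pm\sigma_J(\zeta)$, with a universal sign \cite{CG78,Lev94}.
    \item[(S3)] For odd $n$ and $|\vartheta| \leq \pi$, we have $\big|\sigma_{T_{2,n}}(e^{\sqrt{-1}\vartheta}) + n|\vartheta|/\pi\big| \leq 1$. Indeed, on $(0,\pi)$ the signature drops by $2$ at each odd multiple of $\pi/n$ and is otherwise constant.
\end{itemize}

The next two lemmas are also known; the second is a case of the satellite formula of \cite{Lit84}. We include proofs because our characters have infinite order.

\begin{lemma}\label{lem:bounded}
For a fixed $M$, the numbers $\rho(M, \alpha)$ are bounded independently of $\alpha$.
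\end{lemma}

\begin{proof}
Put $G = H_1(M)$. We have $\Omega_3^{SO}(BG) \otimes \QQ \cong \bigwedge^3 (G \otimes \QQ)$. So there is a cobordism $V$ over $BG$ from a positive number of copies of $M$ to a union of $3$-tori. On $T^3$, the map $-1$ reverses the orientation and conjugates every character, so $\rho$ vanishes there. Both signatures of $V$ are bounded by its number of $2$-cells, and (S1) gives the claim.
\end{proof}

\begin{lemma}\label{lem:satellite}
Let $M'$ be obtained from $M$ by tying $J$ along a framed circle $\eta$, and identify $H_1(M')$ with $H_1(M)$. If $\alpha(\eta)$ is a root of unity, then
\[
    \rho(M', \alpha) = \rho(M, \alpha) \pm \sigma_J(\alpha(\eta)),
\]
with a universal sign.
\end{lemma}

\begin{proof}
Glue $M \times [0,1]$ to $M_J \times [0,1]$ by identifying a neighborhood of $\eta \times \{1\}$ with the surgery solid torus in $M_J \times \{1\}$. This gives a cobordism $V$ from $M \sqcup M_J$ to $M'$, over which $\alpha$ extends. If the coefficients are non-trivial on $\eta$, the solid torus is acyclic. If they are trivial on $\eta$, its $H_1$ injects into that of $M_J$. In both cases the Mayer--Vietoris sequence shows that $H_2(V)$ comes from the boundary. So both signatures of $V$ vanish, and we apply (S1) and (S2).
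\end{proof}

\subsection{Proof of the bound}

We first choose the integers $n_\nu$. Let $p \in \{1,p_1,p_2\}$ and $0 \leq \gamma < pg$, and let $\Sigma_{\gamma,p}$ be a surface of genus $\gamma$ with $p$ boundary circles. Glue $\Sigma_{\gamma,p} \times S^1$ to the exterior of $\tK_p^\circ$. The factor $S^1$ is sent to the meridians, and the boundary circles are sent to the longitudes whose total linking number with $\tK_p^\circ$ is zero. The total linking number extends over this closed manifold, with value zero on $\Sigma_{\gamma,p}$. Let $M_{p,\gamma}$ be the associated double cover.

These finitely many manifolds do not depend on the $J_\nu$. By Lemma \ref{lem:bounded}, there is a constant $\kappa$ with
\[
    |\rho(M_{p,\gamma}, \alpha)| + 4(2\gamma + p - 1) \leq \kappa
\]
for all $p$, $\gamma$ and $\alpha$. We choose the odd integers $n_\nu$ successively so that
\begin{equation}\label{eq:growth}
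    n_\nu/4 > \kappa + 8w(1 + n_1 + \cdots + n_{\nu-1}).
\end{equation}
This completes the definition of $K$.

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Suppose that $\Sigma$ has genus $\gamma < pg$, and put $\beta = b_1(\Sigma) = 2\gamma + p - 1$.

\medskip
\textbf{Step 1: The double branched cover.}
Let $V$ be the exterior of $\Sigma$. Over $\FF_2$ and over $\FF_q$, the Thom isomorphism gives $\dim H_1(V) = 1$ and $\dim H_2(V) = \beta$. Let $V_2$ be the double cover determined by $\phi$, and let $W \supset V_2$ be the double branched cover, so that $\del W = Y$.

Since $\phi \cup \phi = 0$, the Gysin sequence shows that $H^1(V_2; \FF_2)$ is one-dimensional. It is generated by the reduction of $\phi/2$, which is non-zero on the meridian of the branch surface. Hence $H_1(W; \FF_2) = 0$, and $H_1(W)$ is finite. It follows that $b_3(W) = 0$. The Euler characteristic of $W$ is $1 + \beta$, so $b_2(W) = \beta$.

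Let $I$ be the image of $H_1(Y)$ in the $q$-primary summand of $H_1(W)$. The diffeomorphism of (ii) lifts to $W$, since $V$ has only one connected double cover. One of its two lifts restricts to $\theta$ on $Y$. Thus $\theta$ acts on $I$.

\medskip
\textbf{Step 2: A signature estimate.}
Let $\chi$ be a character of $I$. Extend it to a character of $H_1(W)$ whose order divides $q^a$ for some $a \geq 1$. Choose a transcendental $\omega \in U(1)$, and consider the character $\alpha = \chi \cdot \omega^\phi$ of $V_2$.

The twisted chain complex of $V_2$ is defined over $\ZZ[\zeta][s^{\pm1}]$, where $\zeta$ is a primitive $q^a$-th root of unity and $s$ corresponds to $\omega$. Reducing modulo $1 - \zeta$ makes $\chi$ trivial, and can only lower the ranks of the differentials. By Shapiro's lemma, the homology of the reduced complex over $\FF_q(s)$ is the sum of the homologies of $V$ twisted by $s^\phi$ and by $(-s)^\phi$. Specializing these at $s = 1$ and at $s = -1$ can again only lower the ranks of the differentials. Therefore
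\[
    \dim H_2(V_2; \CC_\alpha) \leq 2 \dim H_2(V; \FF_q) = 2\beta.
\]
The sequence of the pair $(W, V_2)$ gives $b_2(V_2) \leq b_2(W) + \beta = 2\beta$. By (S1), we conclude that $|\rho(\del V_2, \alpha)| \leq 4\beta$.

Trivialize the normal bundle of $\Sigma$ so that $\phi$ vanishes on a push-off. Then $\del V_2$ is obtained from $M_{p,\gamma}$ by tying knots along the lifts of the circles $\eta_\nu$. The class $\phi$ vanishes on each of these lifts.

We record the classes of the lifts in $I$ as follows. For $\nu \leq N$, put $z_k = \iota_+^k\xi_\nu$ and $z'_k = \iota_-^k\xi_\nu$. For $\nu > N$, let $\pm z_k$ ($k \in \ZZ/2p$) be the classes of the lifts of $\eta_\nu$, and put $z'_k = 0$. In either case, define
\[
    \Delta_\nu = \sum_{k \in \ZZ/2p} \big([z_k] + [-z_k] - [z'_k] - [-z'_k]\big) \in \ZZ[I],
\]
and put
\[
    E_\nu(\chi) = \sum_{z \in I} \Delta_\nu(z)\, \sigma_{J_\nu}(\chi(z)).
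\]
The knots tied in $B_+^k$ and in $B_-^k$ are mirror images, so they contribute with opposite signs. Lemma \ref{lem:satellite} and the choice of $\kappa$ now give
\begin{equation}\label{eq:estimate}
    \Big| \sum_\nu \pm E_\nu(\chi) \Big| \leq \kappa \qquad \text{for every character } \chi \text{ of } I.
\end{equation}

\medskip
\textbf{Step 3: Every $\Delta_\nu$ vanishes.}
Otherwise, let $\nu$ be the largest index with $\Delta_\nu \neq 0$. For every $\mu$, the absolute values of the coefficients of $\Delta_\mu$ sum to at most $8w$. By Lemma \ref{lem:fourier} and (S3), some $\chi$ has
\[
    |E_\nu(\chi)| > n_\nu/4 - 8w.
\]
On the other hand, $|E_\mu(\chi)| \leq 8w n_\mu$ for $\mu < \nu$, and $E_\mu(\chi) = 0$ for $\mu > \nu$. By \eqref{eq:growth}, this contradicts \eqref{eq:estimate}.

\medskip
\textbf{Step 4: The count.}
For $\nu > N$, the equation $\Delta_\nu = 0$ says that all lifts of $\eta_\nu$ vanish in $I$.

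For $\nu \leq N$, let $\ZZ/p \times \{\pm 1\}$ act on $I$ through $\theta$ and the sign. The equation $\Delta_\nu = 0$ says that the orbits of $\iota_-^0\xi_\nu$ and $\iota_-^1\xi_\nu$ are, in some order, the orbits of $\iota_+^0\xi_\nu$ and $\iota_+^1\xi_\nu$. So there is an admissible operator, depending on $\nu$, for which
\[
    \iota_-^k \xi_\nu = \epsilon_k\, \iota_+^{\pi(k)} \xi_\nu \quad \text{in } I, \text{ for all } k.
\]
Since $N \geq 8p^2m$, a single operator $\Pi$ serves for at least $m - 1$ values of $\nu$. The corresponding $\xi_\nu$ generate a subgroup of index prime to $q$, and $I$ is a $q$-group. Hence the same relations hold for every $\xi \in H_1(H)$.

We have shown that $H_1(Y) \to I$ factors through $Q_\Pi$. The image of $\Tor H_1(Y)$ in $I$ is therefore a subquotient of $\Tor Q_\Pi$. This image is the $q$-primary part of the group $T'$ in Lemma \ref{lem:homology}. That lemma and Proposition \ref{prop:colorings} give
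\[
    2p(m+v) - p - 1 \ \leq\ (2\gamma + p - 1) + 4p(c-1).
\]
This says that $\gamma \geq p(m + v - 2c + 1) = pg$, a contradiction.
\end{proof}

\section{The main theorems}\label{sec:5}

For an extension $\bt$, let $X_d(\bt)$ be the $d$-fold cyclic cover of $B^4$ branched along the fixed disk. It has boundary $S^3$ and Euler characteristic $1$. By duality, it is a homology ball over a field as soon as its first homology over that field vanishes.

Recall the order of our choices. We chose the primes $p_1, p_2$, a wiring of genus $g$, and an arbitrary prime $q > N$. The knot $K$ was then constructed so as to satisfy Propositions \ref{prop:linking} and \ref{prop:bound}.

\begin{proposition}\label{prop:main}
We have $g_4(K) = \eg(K) = g$. Let $\bt$ be an extension such that $X_{p_1}(\bt)$ and $X_{p_2}(\bt)$ are homology balls over $\FF_2$ and $\FF_q$, and $X_w(\bt)$ is a rational homology ball. Then $\eg(K; \bt) > g$.
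\end{proposition}

\begin{proof}
The knot $\tK_1$ is isotopic to $K$. So Proposition \ref{prop:bound} with $p = 1$ and $X = B^4$ gives $g_4(K) \geq g$. Proposition \ref{prop:upper} gives $\eg(K) \leq g$. This proves the first statement.

Suppose that $\eg(K; \bt) = g$, and let $F$ be the fixed disk of $\bt$. By Lemma \ref{lem:push}, the knot $K'$ bounds a connected surface $\Sigma' \subset B^4 \setminus F$ of genus $g$. Let $e\ZZ$ be the image of $H_1(\Sigma')$ in $H_1(B^4 \setminus F) = \ZZ$.

Let $p = p_1$ or $p_2$, and suppose that $p \nmid e$. Then the preimage $\Sigma$ of $\Sigma'$ in $X_p(\bt)$ is connected. It is preserved by the deck transformation, and the linking number with $\Sigma'$ pulls back to a class $\phi$ as in Proposition \ref{prop:bound}. But $\Sigma$ has $p$ boundary circles and Euler characteristic $p(1-2g)$, so its genus is $pg - p + 1 < pg$. This contradicts that proposition.

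Thus $w \mid e$, and $\Sigma'$ lifts to $w$ disjoint surfaces in $X_w(\bt)$, one for each component of $\tK_w$. Knots that bound disjoint surfaces in a rational homology ball have linking number zero. This contradicts Proposition \ref{prop:linking}.
\end{proof}

\begin{restateone}
There is a strongly invertible knot $K$ with $g_4(K) = \eg(K) = 6 < \sg(K)$. Moreover, if $\eg(K; \bt) = 6$, then the complement of the fixed disk of $\bt$ has non-cyclic fundamental group.
\end{restateone}

\begin{proof}
Take $p_1 = 2$, $p_2 = 3$, and the wiring of genus $6$ in Appendix \ref{appendix}. Suppose that the complement of the fixed disk of $\bt$ has cyclic fundamental group, as it does for $\tau_0$. Then every $X_d(\bt)$ is simply connected, and so is a homology ball over every field. Now apply Proposition \ref{prop:main}.
\end{proof}

\begin{restatetwo}
For any finite set of extensions, there is a strongly invertible knot $K$ such that $g_4(K) = \eg(K) < \eg(K; \bt)$ for every $\bt$ in the set.
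\end{restatetwo}

\begin{proof}
For $\bt$ in the set, let $\mathcal{H}$ be the first homology over $\FF_2$ of the infinite cyclic cover of the complement of its fixed disk. This complement is a homology circle. Hence $\mathcal{H}$ is a finitely generated $\FF_2[t^{\pm1}]$-module on which $t - 1$ is surjective. It follows that $\mathcal{H}$ is finite and that $t-1$ is bijective on it. If $d$ is prime to the order of $t$ on $\mathcal{H}$, then $\ker(t^d - 1) = \ker(t-1) = 0$, and so
\[
    H_1(X_d(\bt); \FF_2) \cong \mathcal{H}/(t^d - 1)\mathcal{H} = 0.
\]

Choose distinct primes $p_1, p_2$ that divide none of these finitely many orders. Then $X_d(\bt)$ is a homology ball over $\FF_2$, and hence over $\QQ$, for $d = p_1, p_2, w$ and for every $\bt$ in the set. Choose a wiring by Lemma \ref{lem:wiring}. Finally, choose a prime $q > N$ that divides the order of none of the finite groups $H_1(X_{p_i}(\bt))$. Proposition \ref{prop:main} then applies to every $\bt$ in the set.
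\end{proof}

\section{On isotopy-equivariant surfaces}\label{sec:6}

Let $\sig(K)$ be the least genus of a connected surface $\Sigma \subset B^4$, bounded by $K$, such that $\tau_0(\Sigma)$ is isotopic to $\Sigma$ rel boundary \cite{San25,BDMS25}. In contrast with Theorem \ref{thm:2}, the choice of extension does not matter here. The reason is the well-known fact that a diffeomorphism of $B^4$ fixing the boundary preserves the isotopy class of every surface.

\begin{proposition}\label{prop:isotopy}
For every extension $\bt$ and every surface $\Sigma \subset B^4$, the surfaces $\bt(\Sigma)$ and $\tau_0(\Sigma)$ are isotopic rel boundary. In particular, $\sig(K) \leq \eg(K)$ for every strongly invertible knot $K$.
\end{proposition}

\begin{proof}
The diffeomorphism $f = \tau_0 \bt$ is the identity on $S^3$. By the uniqueness of collars, it is isotopic rel boundary to a diffeomorphism $f'$ that is the identity on a collar. Flowing away from an interior point that is not on $\bt(\Sigma)$, we can isotope $\bt(\Sigma)$ rel boundary to a surface $\Sigma_1$ in this collar. Then $\tau_0(\Sigma) = f(\bt(\Sigma))$ is isotopic rel boundary to $f'(\Sigma_1) = \Sigma_1$, and hence to $\bt(\Sigma)$.
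\end{proof}

\appendix
\section{A wiring of genus $6$}\label{appendix}

Let $w = 6$. Then $\Phi = 1 - u + u^2$ and $\Psi = 1 + u - u^3 - u^4$, and we take $l = 3$ and $(a_1,a_2,a_3) = (0,1,2)$. We use the following $c = 5$ pairs, which satisfy (W1).
\[
\begin{array}{c|ccccc}
\text{sheets} & \mathsf{a,a'} & \mathsf{b,b'} & \mathsf{c,c'} & \mathsf{d,d'} & \mathsf{e,e'} \\ \hline
\text{level} & 0 & 1 & 3 & 4 & 2 \\
\text{signs} & +,+ & +,+ & -,- & -,- & +,-
\end{array}
\]
The matching (W2) is listed by class, with the positive endpoint written first.
\[
\begin{array}{c|lll}
0 & \mathsf{a_1 d_3} & \mathsf{a'_1 d'_3} & \\
1 & \mathsf{b_1 a'_2} & \mathsf{b'_1 a_2} & \\
2 & \mathsf{a_3 e'_1} & \mathsf{e_1 b_2} & \mathsf{a'_3 b'_2} \\
3 & \mathsf{b_3 e_2} & \mathsf{e'_2 c_1} & \mathsf{b'_3 c'_1} \\
4 & \mathsf{c_2 e'_3} & \mathsf{e_3 d_1} & \mathsf{c'_2 d'_1} \\
5 & \mathsf{d_2 c_3} & \mathsf{d'_2 c'_3} &
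\end{array}
\]

Follow $L(\cT)$ along its orientation. On arriving at an endpoint, it runs through the tangle to the matched endpoint, say $D_i$. It then runs along the edge of a strip and arrives at $D_{i + \delta_D}$, where the index is read modulo $3$. Starting from $\mathsf{a_1}$, the successive arrivals are
\begin{gather*}
\mathsf{a_1,\ d_2,\ c_2,\ e'_2,\ c_3,\ d_1,\ e_1,\ b_3,\ e_3,\ d_3,} \\
\mathsf{a_2,\ b'_2,\ a'_1,\ d'_2,\ c'_2,\ d'_3,\ a'_2,\ b_2,\ e_2,\ b_1,} \\
\mathsf{a'_3,\ b'_3,\ c'_3,\ d'_1,\ c'_1,\ b'_1,\ a_3,\ e'_3,\ c_1,\ e'_1,}
\end{gather*}
followed by $\mathsf{a_1}$ again. All $30$ endpoints occur, so $L(\cT)$ is a knot and (W3) holds with $v = 0$. The genus of the wiring is $15 + 0 - 10 + 1 = 6$.

\end{document}
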